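# A uniform scaling law for quantum thermostatted disordered systems and their response to compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of length $L$, containing $N$ barriers of random widths and prescribed total width, is coupled to a thermostat. Its convergence to the periodic case and its response to compression have so far been studied by simulation. We prove an explicit formula for the thermally averaged transmission coefficient of a single sample. The error is $O(N^{-c})$ in the mean, uniformly in $L$. The disorder enters only through $\kappa\propto\sigma^2L^2/N$, where $\sigma^2$ is the relative variance of the widths. As $N\to\infty$, the periodic value is recovered if and only if $L^2/N\to0$, and the sample becomes an insulator if $L^2/N\to\infty$. We also find the exact condition under which compression lowers the limiting transmission at every disorder level. When it fails, compression can raise the transmission.

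## 1. Introduction

A macroscopic conductor has reproducible transport properties because it is far larger than its microstructure. In a nanostructured device, the grain size, the electron wavelength and the sample length can be much closer. One must then find which combination of these lengths governs transport, and whether a single sample represents the ensemble.

Refs. [2,3] proposed a model for this question, in which a fixed amount of insulator is divided into $N$ barriers of random widths. Vanzan and Rondoni [1] found numerically that its thermally averaged transmission approaches the periodic value as $N$ grows, and more slowly for stronger disorder. They reported no localization, and concluded that compression lowers the transmission. The rigorous result available for this model concerns equal barriers at fixed length: Colangeli, Ndreca and Procacci [4] showed that they converge to one rectangular barrier.

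Two general theories cover parts of the problem. Random homogenization describes a rapidly varying potential in a fixed domain [5]. The diffusion approximation describes weak disorder over long distances by Brownian motion on the hyperbolic plane [6–10]. The fixed-energy function $\mathcal T$ used below belongs to the second theory, as does the decorrelation of distinct energies [8], and we claim neither as new. These theories concern particular scaling regimes. Here the cells may have any size relative to the wavelength, the widths are coupled by their prescribed sum, and one error bound must cover all regimes.

We obtain the following results.

- An explicit law gives the transmission of a single sample, with an error $O(N^{-c})$ for all lengths simultaneously (Theorem 1).
- The threshold for convergence to the periodic case is $N\asymp\sigma^2L^2$. We determine the whole crossover, and prove that long samples well below the threshold are insulating.
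- For the linear compression model of [1], compression lowers the limiting transmission at every disorder level exactly when the insulator's share of the compression is at least its volume fraction (Theorem 2).
- The gain in sensitivity due to disorder is computed asymptotically.

Section 2 defines the model, and Section 3 gives the results. Section 4 controls the fluctuations and proves Theorem 1. Section 5 concludes. The transfer matrix estimates are proved in the Appendix.

## 2. The model

We measure energies in units of the thermal energy $E_T$ and lengths in units of $\hbar/\sqrt{2m_eE_T}$. The sample length is then $\ell=L\sqrt{2m_eE_T}/\hbar$, which is $\gamma^{-1/2}$ in the notation of [1]. The wave function satisfies
$$-\psi''+\mathcal V\psi=E\psi,\qquad E=k^2 .$$
The potential $\mathcal V$ equals $V>0$ on $N$ barriers and vanishes elsewhere. The barriers are separated by wells of width $\delta=\alpha\ell/(N-1)$, where $0<\alpha<1$.

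Let $\mathbf M\in SL(2,\mathbb R)$ be the transfer matrix in the variables $(\sqrt k\,\psi,\psi'/\sqrt k)$. The transmission coefficient and its thermal average are
$$T(E)=\frac4{2+\|\mathbf M\|_{HS}^2},\qquad S=\int_0^\infty f(E)T(E)\,dE,\qquad f(E)=\frac{e^{-E}}{\sqrt{\pi E}} .\tag{1}$$

### 2.1 Treatment of the disorder

Let $\xi_j\ge0$ be bounded i.i.d. variables with mean $1$, variance $\sigma^2$ and a bounded density $\nu$. The barrier widths are
$$\lambda_j=(1-\alpha)\ell\,\xi_j/\Sigma,\qquad \Sigma=\xi_1+\dots+\xi_N .$$
The uniform law on $[\eta,1-\eta]$ used in [1] corresponds to $\sigma^2=(1-2\eta)^2/3$. Brackets $\langle\cdot\rangle$ denote the ensemble average. Set
$$U=(1-\alpha)V,\qquad \kappa=\frac{(\alpha U\sigma\ell)^2}{4N}.\tag{2}$$
We write $S_B(\ell)$ for the thermal transmission of a single barrier of height $U$ and length $\ell$. By [4], this is the limit of the periodic model.

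Constants $C$ may depend on $V,\alpha,\nu$, but never on $N$ or $\ell$. Since $\nu$ is a density of finite variance, its characteristic function satisfies
$$1-|\hat\nu(s)|^2\ge C^{-1}\min(1,s^2).\tag{3}$$

### 2.2 Compression of the sample

Following [1], we shorten the sample by $\beta\ell$, with $\beta>0$, and assign a share $r\in[0,1]$ of this reduction to the insulator. Barriers and wells then contract by the factors
$$\chi_i=1-\frac{r\beta}{1-\alpha},\qquad \chi_c=1-\frac{(1-r)\beta}{\alpha},$$
both assumed positive. The barrier height becomes $V\chi_i^{-p}$, with $p\ge1$. The linear model is $p=1$.

The compressed sample belongs to the same family, with parameters
$$U'=\frac{U\chi_i^{1-p}}{1-\beta}>U,\qquad \kappa'=R^2\kappa,\qquad R=\frac{\chi_c\,\chi_i^{1-p}}{1-\beta}.\tag{4}$$

## 3. Analytical results

Introduce the conical functions and the weight
$$\varphi_\mu(\rho)=\frac1{2\pi}\int_0^{2\pi}(\cosh\rho+\sinh\rho\cos\theta)^{-\frac12+i\mu}d\theta,\qquad w(\mu)=\frac{2\pi\mu\sinh\pi\mu}{\cosh^2\pi\mu}.$$
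We use three classical facts [15].

- The function $\varphi_\mu$ is real and bounded by $1$. It is a radial eigenfunction of the hyperbolic Laplacian $\mathcal L$, with eigenvalue $-(\mu^2+\frac14)$.
- $\varphi_\mu(\rho)^2$ is the average over $\theta$ of $\varphi_\mu(d_\theta)$, where $\cosh d_\theta=1+(1-\cos\theta)\sinh^2\rho$.
- Mehler's formula holds, and in particular $\int_0^\infty w=1$:
$$F(d):=\frac2{1+\cosh d}=\int_0^\infty w(\mu)\varphi_\mu(d)\,d\mu.\tag{5}$$

Define
$$\mathcal T(\tau,\rho)=\int_0^\infty w(\mu)\,\varphi_\mu(\rho)^2\,e^{-\tau(\mu^2+1/4)}\,d\mu,$$
$$G(U,\kappa)=\int_0^\infty f(U+s)\;\mathcal T\Big(\frac\kappa s,\ \frac12\log\Big(1+\frac Us\Big)\Big)\,ds .\tag{6}$$
Here $\tau$ is the length in units of the localization length, and $\rho$ measures the mismatch between sample and leads.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for all $N\ge2$ and $\ell>0$,*
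$$\big\langle|S-G(U,\kappa)|\big\rangle\le C\min(N,\ell)^{-c},\tag{7}$$
$$\big\langle\,|S-S_B(\ell)+G(U,0)-G(U,\kappa)|\,\big\rangle\le CN^{-c}.\tag{8}$$
*Moreover, $|S_B(\ell)-G(U,0)|\le C\ell^{-c}$.*

The proof is in Section 4. We first describe $G$.

**Proposition 1.**

*(a) $G$ is strictly decreasing in $\kappa$, and $e^UG$ is strictly decreasing in $U$. Also $|\kappa\,\partial_\kappa G|\le1$, and $\partial_UG$ is bounded uniformly in $\kappa$ for $U$ in compact subsets of $(0,\infty)$.*

*(b) With $T_0(s)=2\sqrt{s(U+s)}/(U+2s)$,*
$$G(U,0)=e^{-U}\Big[1-\sqrt{\pi U/2}\;e^{U/2}\operatorname{erfc}\sqrt{U/2}\Big],$$
$$\frac{G(U,0)-G(U,\kappa)}\kappa\ \uparrow\ b(U):=\int_0^\infty f(U+s)\frac{T_0+T_0^3}{2s}\,ds<\infty\quad\text{as }\kappa\downarrow0 .$$

*(c) $G\le e^{-U-\sqrt\kappa}$, and $G\sim(\pi/2)^{5/2}\kappa^{-3/4}e^{-U-\sqrt\kappa}$ as $\kappa\to\infty$.*

*Proof.* (a) The function $G$ is a positive mixture of decaying exponentials in $\kappa$. This gives its monotonicity and the bound on $\kappa\partial_\kappa G$. The bound on $\partial_UG$ follows from $|\varphi_\mu'|\le\frac12+\mu$.

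By the three facts above, $\mathcal T(\tau,\rho)$ is the $\theta$-average of $(e^{\tau\mathcal L}F)(d_\theta)$. Now $(e^{\tau\mathcal L}F)(d)$ is the expectation of the decreasing function $F$ along a one-dimensional diffusion started at $d$. Two copies of this diffusion can be coupled so that they stay ordered, so the expectation is nonincreasing in $d$. Since $d_\theta$ increases with $\rho$, $\mathcal T$ is nonincreasing in $\rho$. In (6), $\rho$ increases with $U$, while $e^Uf(U+s)$ strictly decreases.

(b) We have $F(d_\theta)=(1+\sinh^2\rho\,\sin^2\frac\theta2)^{-1}$ and $\mathcal LF=-F^2$. Averaging over $\theta$ gives
$$\mathcal T(0,\rho)=\operatorname{sech}\rho=T_0,\qquad -\partial_\tau\mathcal T(0,\rho)=\tfrac12(T_0+T_0^3).$$
Thus $G(U,0)=2\pi^{-1/2}e^{-U}\int_0^\infty\sqrt s\,e^{-s}(U+2s)^{-1}ds$, which is the stated expression. The second claim follows by monotone convergence.

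(c) Let $P_\kappa(ds)=(\pi s)^{-1/2}e^{\sqrt\kappa-s-\kappa/4s}ds$, which is a probability measure. With $\tau=\kappa/s$,
$$G=e^{-U-\sqrt\kappa}\int\sqrt{\tfrac s{U+s}}\;e^{\tau/4}\mathcal T(\tau,\rho)\,P_\kappa(ds).$$
The integrand is at most $1$, which proves the bound. For fixed $\epsilon>0$, the mass outside $|2s/\sqrt\kappa-1|\le\epsilon$ is exponentially small in $\sqrt\kappa$. Inside this region $\rho\to0$ and $\tau=2\sqrt\kappa\,(1+O(\epsilon))$. Since $w(\mu)\sim2\pi^2\mu^2$ at $0$, we have $e^{\tau/4}\mathcal T\sim\frac12\pi^{5/2}\tau^{-3/2}$ there. Let $\kappa\to\infty$ and then $\epsilon\to0$. ∎

Theorem 1 and Proposition 1 immediately give the threshold.

**Corollary.** *Let $N\to\infty$, with $\ell$ depending on $N$ in any way.*

1. *$S-S_B(\ell)\to0$ in probability if and only if $\ell^2/N\to0$.*
2. *If $\kappa\to0$ and $\kappa N^c\to\infty$, then $(S_B-S)/\kappa\to b(U)$ in probability.*
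3. *If $\kappa\to\kappa_0\in(0,\infty)$, then $S\to G(U,\kappa_0)\in(0,G(U,0))$ in probability.*
4. *If $\kappa\to\infty$, then $S\to0$ in probability.*

The absence of localization reported in [1,2] is therefore a feature of the regime $N\gg\ell^2$.

Two comparisons with [1] require only arithmetic. For its value $U=3/11$, the closed form gives $G(U,0)=0.4178$, which is the value obtained there numerically. Next, the supports $[0.4,0.6]$ and $[0.1,0.9]$ have variances in the ratio $1:16$, so by (2) they should give equal transmissions when $N$ is in the ratio $1:16$. Ref. [1] reports $0.4076$ at $N=4300$ and $0.4073$ at $N=70000$.

**Remark.** The error in (7) cannot decay faster than a power. Fix $\ell/N$, and fix an integer $j$ with $j\pi/\delta\ge\sqrt V+1$ for all $N$. For $|k-j\pi/\delta|\le1/N$, every well has transfer matrix $\pm I+O(1/N)$, and all barrier matrices are rotations in one basis. Hence $\mathbf M$ is bounded, and $S$ is at least a constant times $1/N$ in every realization. By Proposition 1(c), $G$ is exponentially small in $\sqrt N$. This is the mechanism of the random dimer model [16].

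### 3.1 Linear compression model and sensitivity

The relative drop of the transmission under compression is described by
$$\Delta(\kappa)=1-\frac{G(U',R^2\kappa)}{G(U,\kappa)} .$$
The following statement holds for every $p\ge1$.

**Theorem 2.** *Let $S'$ be the transmission of the compressed sample. If $N,\ell\to\infty$ and $\kappa\to\kappa_0<\infty$, then $(S-S')/S\to\Delta(\kappa_0)$ in probability. Furthermore:*

*(a) If $R\ge1$, then $\Delta(\kappa)>1-e^{-(U'-U)}>0$ for all $\kappa\ge0$.*

*(b) If $R<1$, then $\Delta>0$ for small $\kappa$, but $\Delta\to-\infty$ as $\kappa\to\infty$.*

*(c) As $\kappa\to\infty$, $\ 1-\Delta\sim R^{-3/2}\exp[-(U'-U)-(R-1)\sqrt\kappa\,]$.*

*(d) For $\kappa>0$, $\Delta$ is strictly increasing in $r$.*

*Proof.* Apply (7) to both samples to obtain the convergence. Claim (a) follows from Proposition 1(a). Claim (c) follows from Proposition 1(c). Claim (b) follows from (c), from $\Delta(0)>0$, and from continuity. For (d), note from (4) that $U'$ is nondecreasing and $R$ is strictly increasing in $r$. ∎

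For $p=1$ we have $R=\chi_c/(1-\beta)$, and hence
$$R\ge1\iff r\ge1-\alpha .$$
The simulations of [1] use $1-\alpha=1/11$ and $r\in\{0.6,1\}$, so they fall under case (a). If $r<1-\alpha$, compression still raises the mean potential, but it reduces $\kappa$. At large $\kappa$ the second effect dominates and the transmission increases.

For sensor design, (d) shows that $r$ should be as large as possible. When $R>1$, (c) shows that disorder drives the relative drop to $100\%$. The cost is a signal that decays like $\kappa^{-3/4}e^{-\sqrt\kappa}$.

### 3.2 Generalized compression model

For $p>1$ the exact criterion remains $R\ge1$, and $r\ge1-\alpha$ is sufficient. For small compressions,
$$\log R=\beta\Big[\frac{(p-1)r}{1-\alpha}-\frac{1-r}\alpha+1\Big]+O(\beta^2).$$
The critical share therefore tends, as $\beta\to0$, to
$$r_*=\frac{(1-\alpha)^2}{1-\alpha+(p-1)\alpha}.$$
For the quadratic model of [1], this is $(1-\alpha)^2$.

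## 4. Fluctuations and proof of the scaling law

Theorem 1 concerns individual samples. In particular, (8) gives $\operatorname{Var}S\le CN^{-c}$ uniformly in the length. Its proof uses three estimates established in the Appendix. The first is deterministic, and its part (a) adapts an idea of [11,12].

**Lemma 1.** *Let $0\le\mathcal V\le V$ be supported in $[0,\ell]$. With $C$ depending only on $V$:*

*(a) If $T_x$ is the transmission of $\mathcal V1_{[0,x]}$, then $\int_IfT\le C(\int_IfT_x)^{1/4}$ for every Borel set $I$ of energies.*

*(b) Changing the barrier widths from $\lambda_j$ to $\lambda_j'$, with the wells fixed, changes $S$ by at most $C(\sum_j|\lambda_j-\lambda_j'|)^{1/2}$.*

*(c) If $\Phi(x)=\int_0^x(\mathcal V-U)$ vanishes at $\ell$, then $|S-S_B(\ell)|\le C(\int_0^\ell|\Phi|)^{1/2}$.*

The other two estimates concern a chain of $n$ independent cells. Cell $j$ is a barrier of width $a\xi_j$ followed by a well of width $\delta$. The number $a$ is deterministic, and $a/\delta$ lies in a fixed compact subset of $(0,\infty)$. Let $S_n(a)$ be the thermal transmission of this chain, and set
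$$h=a+\delta,\qquad h_*=\min(1,h),\qquad u=Va/h,\qquad\kappa_n=n(u\delta\sigma)^2/4 .$$

**Proposition 2.** *$\langle|S_n(a)-G(u,\kappa_n)|\rangle\le C\big(h+nh^3+(nh)^{-1}\big)^{c_1}$ for an absolute $c_1>0$.*

**Proposition 3.** *$\langle S_n(a)\rangle\le C(nh_*^{22})^{-c_2}$ for an absolute $c_2>0$.*

*Proof of (7).* We may assume that $M=\min(N,\ell)$ is large. Put
$$t=\log M,\qquad J=[N-t\sqrt N,\ N+t\sqrt N],\qquad a(s)=(1-\alpha)\ell/s .$$
A final well does not affect the transmission, so $S=S_N(a(\Sigma))$. Hoeffding's inequality gives $\mathbb P(\Sigma\notin J)\le C/M$. For $s\in J$, the parameters $h,u,\kappa_N$ equal $\ell/N,\,U,\,\kappa$ up to factors $1+O(M^{-1/4})$. Set $c_3=\min(c_1/2,1/4)$ and $\vartheta=c_3/4$.

*Case 1: $\kappa\le M^\vartheta$.* Here $h\asymp\kappa/\ell$, $Nh^3\asymp\kappa h$ and $Nh\asymp\ell$. Propositions 2 and 1(a) give, for each fixed $s\in J$,
$$\langle|S_N(a(s))-G(U,\kappa)|\rangle\le CM^{-c_3}.$$
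By Lemma 1(b), every realization satisfies
$$|S_N(a(s))-S_N(a(s'))|\le C(\ell|s-s'|/N)^{1/2}\qquad(s,s'\in J).$$
Cover $J$ by a grid of mesh $M^{-\vartheta}N/\ell$. It needs at most $C(1+tM^\vartheta\sqrt\kappa)\le CM^{2\vartheta}$ points. Replace $\Sigma$ by the nearest grid point, and bound the maximum over the grid by the sum. This gives
$$\langle|S-G(U,\kappa)|\rangle\le C\big(M^{-1}+M^{-\vartheta/2}+M^{2\vartheta-c_3}\big).$$

*Case 2: $\kappa>M^\vartheta$.* Now $G\le C/\kappa$, so it suffices to bound $\langle S\rangle$. Let $n\le N/2$. By (3) and $\hat\nu\in L^2$, Fourier inversion bounds the density of $\xi_{n+1}+\dots+\xi_N$ by $C/\sqrt N$. Conditioning on $\xi_1,\dots,\xi_n$, we obtain
$$\langle S_n(a(\Sigma))1_{\Sigma\in J}\rangle\le\frac C{\sqrt N}\int_J\langle S_n(a(s))\rangle\,ds .$$
Lemma 1(a) and Jensen's inequality then yield
$$\langle S\rangle\le\frac CM+C\Big(t\sup_{s\in J}\langle S_n(a(s))\rangle\Big)^{1/4}.\tag{9}$$

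If $\ell/N\ge M^{-1/44}$, choose $n=\lfloor N/2\rfloor$. Then $nh_*^{22}\ge M^{1/2}/C$, and Proposition 3 bounds the supremum by a negative power of $M$.

Otherwise, choose $n=\lfloor M^{\vartheta'}(N/\ell)^2\rfloor$ with $\vartheta'=\min(\vartheta/2,1/88)$. Since $n/N\le CM^{\vartheta'}/\kappa$, we have $n\le N/2$. Also
$$\kappa_n\asymp M^{\vartheta'},\qquad h+nh^3+(nh)^{-1}\le CM^{-1/88}.$$
Propositions 2 and 1(c) again bound the supremum by a negative power of $M$. Together with (9), this proves (7). ∎

*Proof of the rest of Theorem 1.* Let $W_j=\sum_{i\le j}(\xi_i-1)$. On the event $\Sigma\ge N/2$, throughout cell $j$,
$$\Phi=(V-U)(1-\alpha)\,\ell\,\frac{W_j-jW_N/N}{\Sigma}+O(\ell/N).$$
The complementary event has probability at most $C/N$, and $|\Phi|\le V\ell$ always. Doob's inequality therefore gives $\langle\sup|\Phi|\rangle\le C\ell/\sqrt N$. Since $\Phi(\ell)=0$, Lemma 1(c) gives
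$$\langle|S-S_B(\ell)|\rangle\le C\ell N^{-1/4}.\tag{10}$$
Letting $N\to\infty$ in (7) and (10) proves $|S_B-G(U,0)|\le C\ell^{-c}$.

For $\ell\ge N^{1/8}$, this bound and (7) imply (8), after decreasing $c$. For $\ell<N^{1/8}$, use (10) together with $0\le G(U,0)-G(U,\kappa)\le b(U)\kappa\le CN^{-3/4}$. ∎

## 5. Conclusion and future developments

The effect of disorder on the thermal transmission is described by the single function $G(U,\kappa)$, uniformly in the sample length. This function gives the approach to the periodic case, the crossover to an insulator, and the sign and size of the response to compression.

The exponent $c$ produced by the proof is small, and the constants have not been evaluated. Theorem 1 therefore does not certify a numerical accuracy for a given device. Its error is absolute, so the large-$\kappa$ asymptotics describe samples only after the limit $N,\ell\to\infty$ has been taken. The optimal exponent and the rate functions studied in [1,2] are not determined here.

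## Appendix

### A.1 Proof of Lemma 1

Let $\psi^+$ and $\psi^-$ be the scattering solutions with unit amplitude incident from the left and from the right. Put $\Psi^\pm=(\psi^\pm,\partial_x\psi^\pm)$.

The operator $H=-\partial_x^2+\mathcal V$ has no bound states. Its eigenfunction expansion and the Feynman–Kac bound give
$$\frac1{2\pi}\int_0^\infty e^{-k^2/2}\big(|\psi^+(x)|^2+|\psi^-(x)|^2\big)dk=e^{-H/2}(x,x)\le(2\pi)^{-1/2}.$$
Derivatives are controlled through $\psi'(x)=\psi(x+1)-\psi(x)-\int_0^1(1-s)\,[(\mathcal V-E)\psi](x+s)\,ds$. Since $f\,dE=2\pi^{-1/2}e^{-k^2}dk$, it follows that
$$\int_0^\infty f(E)(1+E)|\Psi^\pm(x)|^2dE\le C\quad\text{for all }x.\tag{A1}$$
The energies with $k<\epsilon\le1$ have total weight at most $2\epsilon$.

(a) Let $\mathbf X(x)$ be the real matrix whose columns are the real and imaginary parts of $(\psi^+,\partial_x\psi^+/k)$. Current conservation gives $\det\mathbf X=T$, and $\|\mathbf X(0)\|_{HS}\le2$. The transfer matrix across $[0,x]$ is $\mathbf X(x)\mathbf X(0)^{-1}$, so its Hilbert–Schmidt norm is at most $2\|\mathbf X(x)\|_{HS}/T$. By (1),
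$$T\le\sqrt2\,\|\mathbf X(x)\|_{HS}\,T_x^{1/2}.$$
Cauchy–Schwarz and (A1) give $\int_IfT\le2\epsilon+C\epsilon^{-1}(\int_IfT_x)^{1/2}$. Optimizing in $\epsilon$ proves (a).

(b) Consider the solutions with data $(1,-ik)$ at the left end and $(1,ik)$ at the right end. Up to phases, they are $\psi^-/\mathsf t$ and $\psi^+/\mathsf t$, and their Wronskian is $2ik/\mathsf t$, where $|\mathsf t|^2=T$. Insert a factor $I+X\,ds$ at the point $x$ in the transfer matrix for $(\psi,\psi')$. Differentiating the Wronskian gives
$$|dT|\le k^{-1}\big|\det\big(X\Psi^-(x),\Psi^+(x)\big)\big|\,|ds| .\tag{A2}$$
Widening a barrier corresponds to $X=\begin{pmatrix}0&1\\V-E&0\end{pmatrix}$. Interpolate linearly between the two sets of widths. By (A1) and (A2), $S$ changes by at most $2\epsilon+C\epsilon^{-1}\sum|\lambda_j-\lambda_j'|$. Optimizing proves (b).

(c) Interpolate through the potentials $U+s(\mathcal V-U)$ on $[0,\ell]$. The same Wronskian variation, followed by an integration by parts, gives
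$$|\partial_sT|\le\frac1k\Big|\int_0^\ell(\mathcal V-U)\psi^+\psi^-dx\Big|\le\frac1k\int_0^\ell|\Phi|\,|\Psi^+|\,|\Psi^-|\,dx .$$
Conclude as in (b). ∎

### A.2 Transfer matrices as unitary operators

Put
$$\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \mathsf P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \mathsf P_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \mathsf N=\tfrac12(\mathsf P_1-\mathsf J).$$
The principal series representation $\pi_\mu$ acts by $(\pi_\mu(g)y)(x)=y(g^{-1}x)$ on even functions on $\mathbb R^2\setminus\{0\}$ that are homogeneous of degree $-1+2i\mu$. It is unitary for the normalized $L^2$ norm on the unit circle. In the orthonormal basis $e_j=e^{2ij\phi}$, differentiation gives
$$\begin{aligned}d\pi_\mu(\mathsf J)e_j&=2ij\,e_j,\\ d\pi_\mu(\mathsf P_1)e_j&=-i(\tfrac12-i\mu+j)e_{j+1}+i(\tfrac12-i\mu-j)e_{j-1},\\ d\pi_\mu(\mathsf P_2)e_j&=(\tfrac12-i\mu+j)e_{j+1}+(\tfrac12-i\mu-j)e_{j-1}.\end{aligned}\tag{A3}$$
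Moreover, $(\pi_\mu(g)e_0,e_0)=\varphi_\mu(d)$ when $2\cosh d=\|g\|_{HS}^2$. Thus (1) and (5) give
$$T=\int_0^\infty w(\mu)\,(\pi_\mu(\mathbf M)e_0,e_0)\,d\mu.\tag{A4}$$

Below, $m$ is a large cutoff parameter. The symbol $\mathcal O(x)$ denotes a quantity bounded by $Cm^{C'}x$, with $C'$ absolute.

### A.3 Proof of Proposition 2

Let $\epsilon=h+nh^3+(nh)^{-1}$, which we may assume small. We take $m=\epsilon^{-c'}$ with $c'$ a sufficiently small absolute constant. All quantities $\mathcal O(\epsilon^{1/8})$ below are then bounded by positive powers of $\epsilon$. Set
$$I_+=[u+1/m,\ m],\qquad I_-=[1/m,\ u-1/m].$$
The remaining energies have weight at most $Cm^{-1/2}$.

**Step 1: one cell.** For $E\in I_+$, put $q=\sqrt{E-u}$ and use the variables $(\sqrt q\,\psi,\psi'/\sqrt q)$. A constant potential $v$ has generator $Z_v=q\mathsf J+(v-u)q^{-1}\mathsf N$. We have $(V-u)a=u\delta$ and $[Z_0,Z_V]=V\mathsf P_2$. The Baker–Campbell–Hausdorff formula therefore gives, for the cell matrix $A=e^{\delta Z_0}e^{a\xi Z_V}$,
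$$\log A=qh\,\mathsf J+(\xi-1)(g\mathsf J+\varsigma\mathsf P_1)+\tfrac12a\delta V\xi\,\mathsf P_2+\mathcal O(h^3),\tag{A5}$$
where $\varsigma=u\delta/(2q)$ and $g=qa-\varsigma$.

Also $\mathbf M=D^{-1}A_n\cdots A_1D$, with $D=\operatorname{diag}(\sqrt{q/k},\sqrt{k/q})$. The vector $v=\pi_\mu(D)e_0$ is the function $|D^{-1}(\cos\phi,\sin\phi)|^{-1+2i\mu}$. Its Fourier coefficients satisfy
$$v_0=\varphi_\mu(\log(k/q)),\qquad |v_j|+|\partial_Ev_j|\le\mathcal O(1)(1+\mu)^9(1+|j|)^{-8}.\tag{A6}$$

**Step 2: averaging at two energies.** Take $E_1,E_2\in I_+$ with $|q_1-q_2|\ge1/m$. The case of one energy is obtained by deleting the second factor throughout. Work in $\pi_{\mu_1}\otimes\pi_{\mu_2}$, with norms
$$\|y\|_s^2=\sum_{\mathbf j\in\mathbb Z^2}(1+|\mathbf j|+\mu_1+\mu_2)^{2s}|y_{\mathbf j}|^2 .$$
Let $\mathcal A=\langle\pi_{\mu_1}(A(E_1))\otimes\pi_{\mu_2}(A(E_2))\rangle$, which is a contraction for $\|\cdot\|_0$. Writing $d\pi_i$ for the action on factor $i$, put
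$$\Omega=\sum_iq_i\,d\pi_i(\mathsf J),\qquad B=\sum_id\pi_i(g_i\mathsf J+\varsigma_i\mathsf P_1),\qquad \mathcal D=\tfrac12\sigma^2B^2+\tfrac12a\delta V\sum_id\pi_i(\mathsf P_2).$$
Taylor's formula for a unitary group and (A5) give
$$\big\|\mathcal Ay-(1+h\Omega+\tfrac12h^2\Omega^2+\mathcal D)y\big\|_0\le\mathcal O(h^3)\|y\|_3 .\tag{A7}$$

By (A3), $\Omega e_{\mathbf j}=2i(\mathbf q\cdot\mathbf j)e_{\mathbf j}$. The diagonal part $\mathcal D_0$ of $\mathcal D$ has entries $-r_{\mathbf j}$, where
$$r_{\mathbf j}=\tfrac12\sigma^2\|Be_{\mathbf j}\|_0^2=\sigma^2\Big[2(\mathbf g\cdot\mathbf j)^2+\sum_i\varsigma_i^2\big(\mu_i^2+\tfrac14+j_i^2\big)\Big].$$
The rest of $\mathcal D$ is a sum of weighted shifts $\mathcal D_{\mathbf k}$ by vectors $\mathbf k$ with $1\le|k_1|+|k_2|\le2$. For these vectors, $|\mathbf q\cdot\mathbf k|\ge1/m$. Define
$$Y=-\sum_{\mathbf k\ne0}\frac{\mathcal D_{\mathbf k}}{2ih\,\mathbf q\cdot\mathbf k},\qquad\mathcal A_0=e^{h\Omega+\mathcal D_0}.$$
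Then $h[\Omega,Y]=\mathcal D_0-\mathcal D$, and $\|Yy\|_s\le\mathcal O(h)\|y\|_{s+2}$ for $s\le3$. The diagonal operator $\mathcal A_0$ is a contraction in every norm $\|\cdot\|_s$.

Expand $\mathcal A_0$ to second order and use (A7). The terms of order $h^2$ cancel, leaving
$$\big\|[\mathcal A(1+Y)-(1+Y)\mathcal A_0]y\big\|_0\le\mathcal O(h^3)\|y\|_6 .$$
Telescoping, with powers of $\mathcal A$ on the left and powers of $\mathcal A_0$ on the right, gives
$$\|\mathcal A^ny-\mathcal A_0^ny\|_0\le\mathcal O(h+nh^3)\|y\|_6 .$$
The cells are independent and $w$ decays exponentially. Hence (A4) and (A6) imply
$$\langle T(E_1)T(E_2)\rangle=\sum_{\mathbf j}c_{\mathbf j}\,e^{2inh\,\mathbf q\cdot\mathbf j}+\mathcal O(\epsilon),\tag{A8}$$
$$c_{\mathbf j}=\iint w(\mu_1)w(\mu_2)\,|v_{j_1}(E_1,\mu_1)|^2\,|v_{j_2}(E_2,\mu_2)|^2\,e^{-nr_{\mathbf j}}\,d\mu_1d\mu_2 .$$
Since $n\sigma^2\varsigma_i^2=\kappa_n/q_i^2$, we have $c_{\mathbf 0}=\prod_i\mathcal T\big(\kappa_n/q_i^2,\log(k_i/q_i)\big)$.

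**Step 3: integration over energy.** The coefficients $c_{\mathbf j}$ are smooth on all of $I_+^2$, and
$$|c_{\mathbf j}|+|\nabla c_{\mathbf j}|\le\mathcal O(1+nh^2)(1+|\mathbf j|)^{-4},\qquad \sum_{\mathbf j}c_{\mathbf j}\le1 .$$
The strip $|q_1-q_2|<1/m$ has weight at most $C/m$. For $\mathbf j\ne\mathbf0$, integrate by parts in an energy $E_i$ with $j_i\ne0$. The total contribution of these terms is $\mathcal O((1+nh^2)/(nh))=\mathcal O(\epsilon)$.

Let $G_+$ be the part of $G(u,\kappa_n)$ coming from $I_+$. By (A8) and its one-energy version, the first two moments of $\int_{I_+}fT$ are $G_+$ and $G_+^2$, up to errors $C/m+\mathcal O(\epsilon)$. Hence
$$\Big\langle\Big|\int_{I_+}fT-G_+\Big|\Big\rangle\le Cm^{-1/2}+\mathcal O(\epsilon^{1/2}).$$

**Step 4: energies below the mean potential.** For $E\in I_-$, put $z=\sqrt{u-E}$ and use the variables $(\sqrt z\,\psi,\psi'/\sqrt z)$. The generators are now $z\mathsf P_1+(v-u)z^{-1}\mathsf N$. For $\bar A=e^{-zh}A$,
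$$\langle\bar A\rangle=I-zh(I-\mathsf P_1)+\mathcal O(h^2),\qquad\langle\bar A^{\mathsf T}\bar A\rangle=I-2zh(I-\mathsf P_1)+\mathcal O(h^2).$$
Both main terms are contractions that fix $y=(1,1)/\sqrt2$.

Take $n_0=\min(n,\lceil h^{-3/2}\rceil)$. By independence,
$$\langle|\bar A_{n_0}\cdots\bar A_1y|^2\rangle\le1+\mathcal O(h^{1/2}),\qquad \langle\bar A\rangle^{n_0}y=y+\mathcal O(h^{1/2}).$$
Thus $\langle|\bar A_{n_0}\cdots\bar A_1y-y|^2\rangle=\mathcal O(h^{1/2})$. Outside an event of probability $\mathcal O(h^{1/2})$, we therefore have $\|A_{n_0}\cdots A_1\|\ge\frac12e^{zn_0h}$.

The mean transmission of the first $n_0$ cells is consequently $\mathcal O(h^{1/2}+(n_0h)^{-1})=\mathcal O(\epsilon^{1/2})$. Lemma 1(a) gives $\langle\int_{I_-}fT\rangle=\mathcal O(\epsilon^{1/8})$.

The total error is $Cm^{-1/2}+\mathcal O(\epsilon^{1/8})$, which proves the proposition. ∎

### A.4 Proof of Proposition 3

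We make Furstenberg's invariant-measure argument [13] quantitative, using the norm of an averaged principal series operator as in [14].

Let $E\in[1/m,m]$, and use the variables $(\sqrt k\,\psi,\psi'/\sqrt k)$. The well matrix is $W=e^{k\delta\mathsf J}$, and the barrier generator is $Z=k\mathsf J+(V/k)\mathsf N$. Put
$$\pi=\pi_0,\qquad Q=\langle\pi(e^{a\xi Z})\rangle,\qquad\tilde Z=W^{-1}ZW,\qquad\mathfrak d=|\det[Z,\tilde Z]|.$$
Since $(\pi(\mathbf M)e_0,e_0)\ge\|\mathbf M\|^{-1}$ and $T\le T^{1/2}\le2\|\mathbf M\|^{-1}$,
$$\langle T\rangle\le2\|(\pi(W)Q)^n\|\le2\|Q\pi(W)Q\|^{\lfloor n/2\rfloor}.\tag{A9}$$

**Step 1: a norm gap.** Suppose a unit vector $y$ satisfies $\|Q\pi(W)Qy\|^2\ge1-\eta^2$, with $0<\eta\le\frac12$. We show that $h_*\mathfrak d^5\le\mathcal O(\eta)$. Since $\mathfrak d=\mathcal O(1)$, we may assume $\eta_1:=(\eta/h_*)^{1/2}\le1$.

The spectral theorem for the group $\pi(e^{tZ})$ and (3) give, for every vector $x$ and $|t|\le1$,
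$$\|\pi(e^{tZ})x-x\|^2\le Ch_*^{-2}(\|x\|^2-\|Qx\|^2).$$
Apply this to $x=y$ and to $x=\pi(W)Qy$. The operator $Q$ is a contraction commuting with $\pi(e^{tZ})$. It follows that both $\pi(e^{tZ})$ and $\pi(e^{t\tilde Z})$ move $Qy$ by at most $C\eta_1^2$.

Let $\omega$ be the probability measure proportional to $|Qy|^2d\phi$ on the projective line. The representation $\pi$ acts on such measures by push-forward. Hence both flows move $\omega$ by at most $C\eta_1^2$ in total variation.

The flow of $Z$ has velocity $\zeta(\phi)=\det(x_\phi,Zx_\phi)$, where $x_\phi=(\cos\phi,\sin\phi)$. The map $Z\mapsto\zeta$ is a linear isomorphism from the traceless matrices onto $\mathcal P=\operatorname{span}(1,\cos2\phi,\sin2\phi)$. Define $\tilde\zeta$ in the same way from $\tilde Z$.

Taylor expansion along the flow at $t=\eta_1$ gives $\int\zeta\,\Theta'\,d\omega=\mathcal O(\eta_1)\|\Theta\|_{C^2}$ for every smooth periodic $\Theta$. Let $P$ be a trigonometric polynomial of degree at most two in $2\phi$, with mean $\overline P$. Then $P-\overline P$ is a derivative, so
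$$\int\zeta P\,d\omega=s\,\overline P+\mathcal O(\eta_1)\|P\|_\infty,\qquad s=\int\zeta\,d\omega.\tag{A10}$$
The same holds for $\tilde\zeta$, with $\tilde s=\int\tilde\zeta\,d\omega$.

For $P\in\mathcal P$, evaluate $\int\zeta\tilde\zeta P\,d\omega$ by both versions of (A10). This gives $s\tilde\zeta-\tilde s\zeta=\mathcal O(\eta_1)$, that is, $s\tilde Z-\tilde sZ=\mathcal O(\eta_1)$. Taking commutators with $Z$ and with $\tilde Z$ gives $(|s|+|\tilde s|)\,\mathfrak d^{1/2}=\mathcal O(\eta_1)$. By (A10) again,
$$\mathfrak d^{1/2}\int(\zeta^2+\tilde\zeta^2)\,d\omega=\mathcal O(\eta_1).$$

In the basis $(x_\phi,x_\phi^\perp)$, the numbers $\zeta(\phi)$ and $\tilde\zeta(\phi)$ are the lower-left entries of $Z$ and $\tilde Z$. A commutator of upper triangular matrices has determinant zero. Hence $\mathfrak d\le\mathcal O(|\zeta(\phi)|+|\tilde\zeta(\phi)|)$ for every $\phi$. Therefore $\mathfrak d^{5/2}=\mathcal O(\eta_1)$, as claimed. We conclude that
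$$h_*^2\mathfrak d^{10}\le\mathcal O\big(1-\|Q\pi(W)Q\|^2\big).\tag{A11}$$

**Step 2: exceptional energies.** For traceless $2\times2$ matrices, $\det[Z,\tilde Z]=\operatorname{tr}Z^2\operatorname{tr}\tilde Z^2-(\operatorname{tr}Z\tilde Z)^2$. Here
$$\operatorname{tr}Z^2=\operatorname{tr}\tilde Z^2=2(V-E),\qquad \operatorname{tr}Z\tilde Z=2(V-E)-\frac{V^2}E\sin^2k\delta .$$
Thus
$$\mathfrak d=\frac{V^4}{E^2}\,\sin^2k\delta\;\Big|\sin^2k\delta-\frac{4E(V-E)}{V^2}\Big| .$$
Outside a set of energies of weight $Cm^{-1/2}$, we have $E\in[1/m,m]$, $|E-V|\ge1/m$ and $|\sin k\delta|\ge\min(1,\delta)/m$. If $E>V$, the last factor in $\mathfrak d$ is then at least $4/(Vm)$.

If $E<V$, write $E=V\sin^2\theta$, so that $f\,dE\le C\,d\theta$. The last factor equals $|\sin g_+\sin g_-|$, where
$$g_\pm=K\sin\theta\pm2\theta,\qquad K=\delta\sqrt V .$$
The set where $|g_\pm'|\le(1+K)/m$ has length at most $Cm^{-1/2}$, uniformly in $K$. Its complement consists of at most two intervals. On each of them, $g_\pm$ is monotone and its range has length at most $K+\pi$. The part of these intervals where $|\sin g_\pm|\le m^{-2}$ therefore has length at most $C/m$.

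It follows that $\mathfrak d\ge C^{-1}h_*^2m^{-8}$ outside a set of weight $Cm^{-1/2}$, uniformly in $\delta$. Combining this with (A9) and (A11),
$$\langle S_n(a)\rangle\le Cm^{-1/2}+\mathcal O\big((nh_*^{22})^{-1}\big).$$
If $nh_*^{22}$ is bounded, the proposition is trivial. Otherwise, taking $m$ to be a sufficiently small power of $nh_*^{22}$ completes the proof. ∎
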